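\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Spin Model for Cluster Probabilities in Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $k$-core percolation on any lattice is the $n\to0$ limit of a
local spin model, in which the probability of a $k$-cluster is a correlation
function. On $\mathbb Z^d$ with $3\le k\le d$ we prove that no local model
with a fixed finite number of states can take its place. We also prove that
the known series for the susceptibility stops converging absolutely strictly
below the percolation threshold.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Bootstrap, or $k$-core, percolation~\cite{CLR} describes elements that
survive only by supporting one another, and it serves as a simple model of
jamming and glassy arrest.~\cite{SLC} On the Bethe lattice with $k\ge3$ the
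order parameter jumps at the threshold while the susceptibility diverges. The
fate of this mixed transition in finite dimension $d$ is disputed. An
expansion in $1/d$ suggests that it persists,~\cite{HS} a loop expansion
indicates that it is destroyed,~\cite{RIZZO} and recent simulations in two
dimensions find only continuous and first-order transitions.~\cite{SLD}

For ordinary percolation such questions can be approached through the mapping
onto the Potts model.~\cite{FK} Harris and Liu~\cite{HL} asked for a
corresponding mapping of $k$-core percolation. As a step toward it they
obtained a recursion for cluster probabilities on a finite lattice. From this
they derived a series for the susceptibility, which they expected to be
usable up to the threshold. The closest later construction known to us is
that of Altarelli {\it et al.},~\cite{ABDZ} who treat removal times as static
variables. Their variable takes $T+2$ values and describes $T$ rounds of
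culling, so it is exact only if $T$ grows with the lattice.

We use the following definitions. Each bond is occupied independently with
probability $p$. A set of bonds is {\it stable} if every site meets either
none or at least $k$ of them. Some sites may be declared {\it wired}, which
exempts them from this condition. Unions of stable sets are stable, so the
occupied set $\omega$ has a largest stable subset ${\cal K}$. This is the
{\it core}, which is what remains after culling. A site {\it survives} if it
meets a bond of ${\cal K}$. A $k$-{\it cluster} $\Gamma$ is a finite, nonempty,
connected, stable set that contains the origin. We write $C$ for the
component of the origin in ${\cal K}$, $P_k(\Gamma)$ for the probability that
$C=\Gamma$, and $|\Gamma|$ for the number of bonds. The perimeter
$\partial\Gamma$ consists of the other bonds that touch $\Gamma$. On
$\mathbb Z^d$ we put $\theta(p)={\rm Pr}(|C|=\infty)$ and
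$p_k=\sup\{p:\theta(p)=0\}$.

In ordinary percolation ($k=1$) one has
\begin{equation}
P_1(\Gamma)=p^{|\Gamma|}(1-p)^{|\partial\Gamma|}\ ,
\label{PERC}
\end{equation}
whereas for general $k$ the result of Ref.~\onlinecite{HL} is
\begin{equation}
P_k(\Gamma)=p^{|\Gamma|}-\sum_{\Gamma'\supsetneq\Gamma}P_k(\Gamma')\ .
\label{REC}
\end{equation}
In Sec.~II we construct the spin model and replace Eq.~(\ref{REC}) by a
direct analog of Eq.~(\ref{PERC}), which on $\mathbb Z^d$ applies at every
$p$. In Sec.~III we show that for $3\le k\le d$ the number of spin states
cannot be fixed and finite: on a cube of side $L$ any exact local model needs
at least a power of $L$ states per spin. In Sec.~IV we show that the
susceptibility series does not converge absolutely up to $p_k$, for any
$d\ge2$ and $k\le d$. The case $k>d$ is excluded because $\mathbb Z^d$ then
has no $k$-clusters.

\section{FORMULATION}

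Consider a finite lattice of $N$ bonds, and let $P(K)$ be the probability
that ${\cal K}=K$. A stable set is occupied if and only if it lies in the
core. Therefore, for stable $K$,
\begin{equation}
p^{|K|}=\sum_{K'\supseteq K}P(K')=(\zeta P)(K)\ .
\label{ZETA}
\end{equation}
Here $\zeta$ is the matrix, indexed by stable sets, whose entry
$\zeta(K,K')$ is one if $K\subseteq K'$ and zero otherwise. This is the
argument of Harris and Liu, applied to the whole core. The inverse of $\zeta$
is nonlocal, but we will see that its positive powers are local.

Put a spin $\sigma_b\in\{0,1,\dots,n\}$ on each bond $b$. Let $V_x=1$ if the
site $x$ is wired, if all spins at $x$ vanish, or if {\it the largest spin at
$x$ occurs on at least $k$ of its bonds}. Let $V_x=0$ otherwise. We give a
spin configuration the weight
\begin{equation}
w(\sigma)=\prod_{b:\,\sigma_b>0}p\ \prod_xV_x(\sigma)\ .
\label{WEIGHT}
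\end{equation}
Let $\tau_b=1$ if $\sigma_b=n$ and $\tau_b=0$ otherwise. For $n\ge1$ define
\begin{equation}
[f]_n=\sum_\sigma w(\sigma)f(\tau)\ ,
\end{equation}
and let $Z_n(K)$ be the total weight of the configurations with
$\{b:\tau_b=1\}=K$.

Now consider the level sets $K_j=\{b:\sigma_b\ge j\}$ for $1\le j\le n$.
Suppose the largest spin at $x$ is $i>0$. Then $K_j$ misses $x$ for $j>i$.
For $j\le i$ it contains the bonds at $x$ with spin $i$, and for $j=i$ it
contains no other bonds at $x$. Hence $\prod_xV_x=1$ exactly when every $K_j$
is stable. Thus $Z_n(K)=0$ unless $K$ is stable, in which case
\begin{equation}
Z_n(K)=\sum_{K=K_n\subseteq\dots\subseteq K_1}p^{|K_1|}=(\zeta^nP)(K)\ ,
\end{equation}
by Eq.~(\ref{ZETA}). A strictly increasing chain of bond sets has at most
$N$ steps, so $(\zeta-1)^{N+1}=0$ and
\begin{equation}
\zeta^n=\sum_{j=0}^N\binom nj(\zeta-1)^j\ .
\end{equation}
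(This is the standard zeta polynomial of a partially ordered
set.~\cite{STANLEY}) Consequently $Z_n(K)$ is a polynomial in $n$ of degree
at most $N$, and its value at $n=0$ is $P(K)$. It follows that $[1]_{n=0}=1$
and that $[f]_{n=0}$ is the $k$-core average of $f$. In particular,
\begin{equation}
P_k(\Gamma)=\biggl[\,\prod_{b\in\Gamma}\tau_b
\prod_{b\in\partial\Gamma}(1-\tau_b)\biggr]_{n=0}\ .
\label{MAIN}
\end{equation}
Equations (\ref{WEIGHT}) and (\ref{MAIN}) are the mapping sought in
Ref.~\onlinecite{HL}. The weights are nonnegative, involve only the bonds at
one site, and do not refer to the size of the lattice. As in the Potts
mapping, the continuation is that of a polynomial and is unambiguous.
Explicitly, since the $(N+1)$st difference in $n$ vanishes,
\begin{equation}
P(K)=\sum_{n=1}^{N+1}(-1)^{n-1}\binom{N+1}{n}Z_n(K)\ .
\label{NEWTON}
\end{equation}

For $k=1$ the spins are independent. The bracket in Eq.~(\ref{MAIN}) is then
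\[
p^{|\Gamma|}\,[1+(n-1)p]^{|\partial\Gamma|}\,
(1+np)^{N-|\Gamma|-|\partial\Gamma|}\ ,
\]
which gives Eq.~(\ref{PERC}) at $n=0$. For any $k$, the model with $n=1$ is a
gas of lattice animals of minimum degree $k$ with bond fugacity $p$. So
animals and $k$-core percolation, whose resemblance was noted in
Ref.~\onlinecite{HL}, are members of one family.

Connectivity can be included locally as well. Give each bond with $\tau_b=1$
one of $Q$ colors, require the colors at each site to agree, and assign a
factor $e^{-h}$ to each bond whose color is not the first. At $n=0$ the
partition function is the average of
$\prod_{C'}[1+(Q-1)e^{-h|C'|}]$, where $C'$ runs over the components of
${\cal K}$. Its $Q$-derivative at $Q=1$ is the generating function for
cluster sizes.

Next we pass to $\mathbb Z^d$. Let $B_s=[-s,s]^d$, and let $E_s$ be the set
of bonds with an end in $B_{s-1}$. Let ${\cal K}_s$ be the core of
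$\omega\cap E_s$ when the sites outside $B_{s-1}$ are wired. Both
${\cal K}\cap E_s$ and ${\cal K}_{s+1}\cap E_s$ are stable in this lattice,
so both lie in ${\cal K}_s$. Hence ${\cal K}_s$ converges bond by bond to an
occupied stable set containing ${\cal K}$, which must be ${\cal K}$ itself.
Therefore Eq.~(\ref{MAIN}), evaluated on $E_s$, converges as $s\to\infty$ to
the probability of $\Gamma$ on the infinite lattice, for every $p$. By
contrast, Eq.~(\ref{REC}) fails there when $\theta(p)>0$, because it omits
the probability that $\Gamma$ is part of an infinite cluster.

\section{NUMBER OF SPIN STATES}

One may ask whether some other model, with a fixed number of states and no
continuation, could describe the core. In this section $3\le k\le d$ and
$0<p<1$. Call a bond of the cube $\Lambda=B_L$ {\it left} if it has an end
with $x_1\le0$, and {\it right} otherwise. For a set $A$ of left bonds and a
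set $A'$ of right bonds, let $M(A,A')$ be the probability that the core bonds
in $\Lambda$ are exactly $A\cup A'$. The culling may be done on $\Lambda$
alone, on a larger box, or on $\mathbb Z^d$.

Suppose that a spin model has at most $q$ states per site or bond, and that
its weight is a product of factors of range at most $\rho$. The factors may
be complex and may depend on position. Suppose also that the core is
distributed as a field of variables $\tau_b\in\{0,1\}$, each a function of
the spins within distance $\rho$ of $b$. Fix the spins in a layer of
thickness $O(\rho)$ around the boundary of the left half of $\Lambda$. The
remaining sum is then a function of $A$ times a function of $A'$, so
\begin{equation}
{\rm rank}\,M\le q^{\,c(d,\rho)L^{d-1}}\ .
\label{AREA}
\end{equation}
For a finite-range Gibbs state on $\mathbb Z^d$ the same bound follows from
the Markov property. Rank bounds of this type are familiar from the theory of
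connection matrices.~\cite{FLS} We will show that the core violates
Eq.~(\ref{AREA}), by building a network out of the sites that do
{\it not} survive.

Let $m=\lfloor(L-3)/4\rfloor\ge1$. The sites $4u$ with
$u\in\{-m,\dots,m\}^d$ will be called {\it junctions}, and their nearest
neighbors {\it ports}. Adjacent junctions are joined by a {\it link}, which
consists of two ports and a middle site. A {\it cell} is either a link or an
outward port that lies on no link. We consider sets $Y$ made up of all the
junctions, any of the ports, and the middles of any links whose two ports are
both in $Y$. Such a set is specified by a list $y$, with five choices for
each link and two for each outward port.

Let $K_Y$ be the set of bonds of $\Lambda$ with no end in $Y$. Each site of
$Y$ has at least $d-1$ coordinates divisible by 4. It follows that a site
outside $Y$ has at most two neighbors in $Y$, and a site on the surface of
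$\Lambda$ has none. So every site of $\Lambda\setminus Y$ meets at least
$\min(2d-2,d)\ge k$ bonds of $K_Y$. If $K_Y$ is occupied, all these sites
survive, whatever happens outside $\Lambda$. The probability that the core
bonds in $\Lambda$ are exactly $K_Y$ is therefore
\begin{equation}
p^{|K_Y|}\,\Phi(y)\ ,
\label{KY}
\end{equation}
where $\Phi(y)$ is the probability that all of $Y$ is culled when the sites
of $\Lambda\setminus Y$ are kept.

To evaluate $\Phi$, note that sites of different cells are never adjacent.
Each bond touching $Y$ thus belongs to one cell, and the cells are
independent. We discard any configuration of a cell in which one of its sites
in $Y$ survives with no junction present, since this contributes nothing to
$\Phi$. Otherwise we say that the cell {\it supports} a surviving junction if
the bond from that junction to its port is occupied and the port survives. A
support that does not depend on any other junction will be called a
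{\it prop}.

A port outside $Y$ provides no prop, or a prop, with probabilities
$\alpha=(1-p,\,p)$. Now take a port in $Y$ whose $2d-1$ neighbors other than
the junction lie outside $Y$, and let $X$ count its occupied bonds to them.
We discard $X\ge k$. There is a prop exactly when $X=k-1$ and the bond to the
junction is occupied. The two probabilities therefore form a vector
$\beta=(\beta_0,\beta_1)$ with
\begin{equation}
\frac{\beta_1}{\beta_0+\beta_1}
=p\,\frac{{\rm Pr}(X=k-1)}{{\rm Pr}(X\le k-1)}<p\ .
\end{equation}
So $\alpha$ and $\beta$ are linearly independent. A link whose middle is
outside $Y$ consists of two independent ports. It has four states, according
to which ends are propped, and its four choices give the linearly independent
vectors $\alpha\otimes\alpha$, $\alpha\otimes\beta$, $\beta\otimes\alpha$,
and $\beta\otimes\beta$.

In the fifth choice all three sites of the link are in $Y$. Let
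$X_1,X_2,X_3$ count their occupied transverse bonds. Suppose that the link
supports one end $u$ when the other end $v$ survives, but not otherwise. Then
the surviving sites must form an occupied path from $u$ to $v$, so every
$X_i\ge k-2$. If some $X_i\ge k-1$, the part of the path from $u$ to that
site would survive without $v$. Hence all four bonds of the link are occupied
and every $X_i=k-2$. We call this state a {\it wire}. It has positive
probability, and it supports each end exactly when the other end survives.
Every other undiscarded configuration is in one of the previous four states.

Let $J_c(y_c,\xi_c)$ be the probability that cell $c$, with choice $y_c$, is
undiscarded and in state $\xi_c$. We have shown that each $J_c$ is
invertible. For a link it is a block triangular $5\times5$ matrix, since only
the fifth choice can produce a wire. Moreover
\begin{equation}
\Phi(y)=\sum_\xi F(\xi)\prod_cJ_c(y_c,\xi_c)\ .
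\label{PHI}
\end{equation}
Here $F(\xi)=0$ if there is a nonempty set $U$ of junctions, each of which
has at least $k$ supports from props and from wires into $U$. Otherwise
$F(\xi)=1$.

Call a cell left if its sites have $x_1\le0$, and right otherwise. The left
bonds of $K_Y$ depend only on the choices in left cells. Indeed, the only
left bonds touching a right cell end at a junction, and these are never in
$K_Y$. Likewise the right bonds of $K_Y$ depend only on the right cells. So
the numbers (\ref{KY}) form a submatrix of $M$. Regard $F$ as a matrix
indexed by the states of the left and of the right cells. By
Eq.~(\ref{PHI}), the submatrix is $F$ multiplied on each side by an
invertible matrix. Thus
\begin{equation}
{\rm rank}\,M\ge{\rm rank}\,F\ .
\end{equation}

The matrix $F$ can test a directed graph for cycles. Draw arrows along some
of the links, with at most two arrows entering and at most two leaving any
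junction. Make these links wires. Give a junction of this graph with $j$
outgoing arrows exactly $k-1-j$ props on its unused cells, and use no other
props. This is possible because $j\le2\le k-1\le2d-2$. If there is a directed
cycle, let $U$ be the set of junctions reachable from it. Each has $k-1$
supports from its props and outgoing arrows, and another from an incoming
arrow, so $F=0$. If there is no cycle, every nonempty $U$ contains a junction
with no arrow entering from $U$. That junction has at most $k-1$ supports, so
$F=1$.

It remains to choose the graphs. We use the fooling-set method of
communication complexity.~\cite{KN} Label junctions by $u$, and consider the
two layers $u_3=z$ and $u_3=z+1$, with $u_4,\dots,u_d$ fixed. In the lower
layer, for $1\le i\le m$, direct the whole row $u_2=i$ to the left and the
whole row $u_2=-i$ to the right. Let $\pi$ and $\pi'$ be permutations of
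$\{1,\dots,m\}$. For each $j=1,\dots,m$ we add two columns of arrows.

The first column is at $u_1=-j$. It rises from row $j$ to the upper layer,
runs along $u_2$, and descends into row $-\pi(j)$. The second is at $u_1=j$.
It rises from row $-\pi'(j)$, runs along $u_2$ as far as $u_2=m$, and sends
an arrow down into each row $i>j$. The degree conditions hold. The junctions
of this graph with $u_1=0$ have one incoming and one outgoing arrow, and we
put their props on fixed transverse cells. The states of the left cells then
depend only on $\pi$, and those of the right cells only on $\pi'$.

If $\pi=\pi'$, a directed path that leaves row $j$ passes to row $-\pi(j)$,
and from there it can pass only to a row $i>j$. So there is no cycle. If
$\pi\ne\pi'$, there are indices $j'<j$ with $\pi'(j')=\pi(j)$. The rows $j$
and $-\pi(j)$, with the columns at $u_1=-j$ and $u_1=j'$, then contain a
cycle. We can repeat this construction independently in at least $m^{d-2}$
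disjoint pairs of layers. The resulting submatrix of $F$ is an identity
matrix, and we conclude that
\begin{equation}
{\rm rank}\,M\ge(m!)^{m^{d-2}}\ .
\label{LOWER}
\end{equation}

When the culling is done on $\Lambda$ alone, Sec.~II gives a matching upper
bound. Each $Z_n$ factorizes once we fix the $(2L+1)^{d-1}$ spins between the
planes $x_1=0$ and $x_1=1$. By Eq.~(\ref{NEWTON}) the rank of $M$ is then at
most $(N+1)(N+2)^{(2L+1)^{d-1}}$, where $N=O(L^d)$. Thus for large $L$
\begin{equation}
c_1L^{d-1}\ln L\le\ln{\rm rank}\,M\le c_2L^{d-1}\ln L\ ,
\label{RANK}
\end{equation}
with positive constants that depend only on $d$.

Comparing Eqs.~(\ref{AREA}) and (\ref{LOWER}), we see that an exact local
model requires $q\ge L^{c_3}$ for large $L$, where $c_3=c_3(d,\rho)>0$. In
particular, {\it for $3\le k\le d$ and any $0<p<1$, the $k$-core of
$\mathbb Z^d$ is not a local function of any finite-state, finite-range Gibbs
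field}. A continuation as in Sec.~II, or an unbounded spin as in
Ref.~\onlinecite{ABDZ}, escapes this obstruction.

\section{SUSCEPTIBILITY}

Now let $d\ge2$ and $k\le d$. Harris and Liu write the susceptibility $\chi$,
which is the average of $|C|^2$, as
\begin{equation}
\chi=\sum_\Gamma p^{|\Gamma|}G_c(\Gamma)\ ,\quad
G_c(\Gamma)=|\Gamma|^2-\sum_{\Gamma'\subsetneq\Gamma}G_c(\Gamma')\ ,
\label{SERIES}
\end{equation}
where both sums run over $k$-clusters. Let $p_{\rm abs}$ be the supremum of
the $p$ for which the series converges absolutely.

The $k$-clusters contained in a finite set $\omega$ are those contained in
$C(\omega)$. Hence
\begin{equation}
\sum_{\Gamma\subseteq\omega}G_c(\Gamma)=|C(\omega)|^2\ .
\label{SUM}
\end{equation}
Averaging, we see that the terms of Eq.~(\ref{SERIES}) with $\Gamma$ inside
$B_s$ add up to the susceptibility of that box, with no wired sites. For
$p<p_k$ the cluster $C$ is finite, so these partial sums increase to $\chi$.
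In this order of summation the expectation of Ref.~\onlinecite{HL} is
correct.

Inclusion and exclusion in Eq.~(\ref{SUM}) gives
$|G_c(\Gamma)|\le2^{|\Gamma|}|\Gamma|^2$. A cluster of $j$ bonds has at most
$2d(j+1)$ perimeter bonds. The probabilities (\ref{PERC}) at $p=1/(2d+1)$ sum
to at most one, so there are at most $e^{j+1}(2d+1)^j$ such clusters.
Therefore $p_{\rm abs}\ge1/[2e(2d+1)]$.

To bound $p_{\rm abs}$ from above, we look for many clusters whose cumulant
is positive. Suppose that $\Gamma$ contains a site $x$ which lies in none of
its proper $k$-subclusters. The union $\Gamma'$ of these subclusters is empty
or a $k$-cluster, and it misses $x$. By Eq.~(\ref{SUM}),
\begin{equation}
G_c(\Gamma)=|\Gamma|^2-|\Gamma'|^2\ge1\ .
\label{POS}
\end{equation}
We will extract such clusters from an infinite one, using a local
modification argument in the spirit of Ref.~\onlinecite{BK}.

Fix $p$ with $\theta(p)>0$. Counting paths shows that $p\ge1/(2d)$. Define an
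$s$-{\it arm} to be a connected set $W\subseteq E_s$ that joins the origin to
a site outside $B_{s-1}$ and has at least $k$ bonds at each of its sites in
$B_{s-1}$. If $C$ is infinite, the component of the origin in $C\cap E_s$ is
an occupied $s$-arm for every $s$.

For the bond $b$ from $x$ to $x+{\bf e}_i$, let $\Delta_b$ be the set of
bonds of the block
\[
x+\{-1,0,1,2\}\,{\bf e}_i+\sum_{j\ne i}\{0,1\}\,{\bf e}_j\ ,
\]
and put $R=|\Delta_b|$. The set $\Delta_b\setminus\{b\}$ is connected and has
at least $d$ bonds at every site of the block. Independently of $\omega$,
give each bond a cost of $1$ or $R$, independently and with equal
probabilities. When an occupied $s$-arm exists, let $W_s$ be the cheapest
one, with ties broken by a fixed rule, and let $\kappa_s$ be its cost. Note
that $W_s$ is {\it minimal}, meaning that it contains no other $s$-arm.

Fix $0<\epsilon\le1/2$. For $s\ge3$, call an $s$-arm $W$ {\it thin} if
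$|W\setminus E_{s-2}|\le\epsilon|W|$. The component of the origin in
$W_s\cap E_{s-2}$ is an $(s-2)$-arm. So if $W_s$ is not thin,
\[
\kappa_{s-2}\le\kappa_s-\epsilon|W_s|\le(1-\epsilon/R)\,\kappa_s\ .
\]
This cannot hold for all large $s$, because $1\le\kappa_s\le R|E_s|$ and
$|E_s|$ grows only as a power of $s$. Thus, whenever $C$ is infinite, $W_s$
is thin for infinitely many $s$. Consequently
\begin{equation}
\sum_s{\rm Pr}(W_s\mbox{ exists and is thin})=\infty\ .
\label{THIN}
\end{equation}

Next we bound the probability that $W_s$ equals a given thin arm $W$. Call
$b$ {\it replaceable} if $\Delta_b$ is occupied, $b$ has cost $R$, and the
other bonds of $\Delta_b$ have cost $1$. If $b\in W\cap E_{s-2}$, its block
lies in $B_{s-1}$. If such a $b$ is replaceable, then
$(W\cup\Delta_b)\setminus\{b\}$ is a cheaper $s$-arm, occupied whenever $W$
is, so $W_s\ne W$.

Let $D=D(d)$ bound the number of sets $\Delta_{b'}$ that meet a given
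$\Delta_b$. Since $W$ is thin, we can select at least $|W|/(2D)$ bonds of
$W\cap E_{s-2}$ whose sets $\Delta_b$ are disjoint. Given that $W$ is
occupied, these bonds are replaceable independently, each with probability at
least $(p/2)^R\ge(4d)^{-R}$. Therefore
\begin{equation}
{\rm Pr}(W_s=W)\le(\gamma p)^{|W|}\ ,\quad
\gamma=\bigl[1-(4d)^{-R}\bigr]^{1/(2D)}\ .
\end{equation}
The constant $\gamma<1$ depends only on $d$. With Eq.~(\ref{THIN}) this gives
\begin{equation}
\sum_s\sum_W(\gamma p)^{|W|}=\infty\ ,
\label{ARMS}
\end{equation}
where $W$ runs over the thin minimal $s$-arms.

Finally we close each of these arms into a cluster. The arm $W$ has at most
$\epsilon|W|$ sites outside $B_{s-1}$, since each accounts for a different
bond of $W\setminus E_{s-2}$. At each of these sites attach all $d2^{d-1}$
bonds of a unit cube lying in $B_{s+1}\setminus B_{s-1}$. Because $k\le d$,
the result is a $k$-cluster. Choose one of these sites, $x$, and let $\Gamma$
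be minimal among the $k$-subclusters that contain $x$. Then Eq.~(\ref{POS})
applies to $\Gamma$, and
\[
|\Gamma|\le(1+\epsilon d2^{d-1})|W|\ .
\]
No bond of the cubes is in $E_s$. So $\Gamma\cap E_s$ lies in $W$ and
contains an $s$-arm, and by minimality it equals $W$. Also $\Gamma$ leaves
$B_{s-1}$ but stays in $B_{s+1}$. Hence each $\Gamma$ arises from at most two
pairs $(s,W)$.

Now let $\gamma p_k<r<1$. Choose $p$ with $\theta(p)>0$ and $\gamma p<r$,
taking $p=1$ if $p_k=1$. Then choose $\epsilon$ so small that
$r^{1+\epsilon d2^{d-1}}\ge\gamma p$. By Eqs.~(\ref{POS}) and (\ref{ARMS}),
\[
\sum_{\Gamma:\,G_c(\Gamma)>0}r^{|\Gamma|}G_c(\Gamma)
\ge\frac12\sum_s\sum_W(\gamma p)^{|W|}=\infty\ .
\]
We have therefore shown that, for every $d\ge2$ and $k\le d$,
\begin{equation}
\frac1{2e(2d+1)}\le p_{\rm abs}\le\gamma\,p_k<p_k\ .
\label{GAP}
\end{equation}
Throughout the subcritical interval $\gamma p_k<p<p_k$ the positive terms of
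Eq.~(\ref{SERIES}) alone have an infinite sum. The series cannot be used
there as an unordered sum over clusters, although summation by boxes remains
valid. Equation (\ref{GAP}) does not determine the radius of convergence
after the terms are grouped by powers of $p$, and we leave that question
open.

\end{document}
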